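\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\N}{\mathbb{N}}
\newcommand{\sA}{\mathcal{A}}\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}\newcommand{\sW}{\mathcal{W}}
\newcommand{\bL}{\bar{\mathcal{L}}}
\newcommand{\vir}{\mathfrak{vir}}
\newcommand{\Res}{\operatorname{Res}}\newcommand{\re}{\operatorname{Re}}
\newcommand{\ev}{\operatorname{ev}}\newcommand{\id}{\mathrm{id}}
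\newcommand{\ud}{\mathrm{d}}

\begin{document}

\title{Bulk Logarithmic Virasoro Modules from\\ Local Martingales of Radial SLEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The polynomial local martingales of $N$ SLE curves growing towards an interior
point carry two commuting Virasoro algebras. We determine this module for every
$N$ and every irrational $\kappa$. It is the direct sum of exactly those modules
that are conjectured to describe the $N$-leg bulk fields of the critical $O(n)$
loop model, including all the logarithmic ones with the couplings predicted by
Nivesvivat and Ribault. For every rational $\kappa$ we show that the martingales
of a single radial curve, with a suitable winding phase, contain Jordan blocks of
$L_0$ of unbounded size. For percolation, $\kappa=6$, no phase is needed, and a
block of size $k+1$ occurs at the conformal weights $k(3k\mp1)/2$.
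\end{abstract}

\section{Introduction}

Schramm--Loewner evolutions (SLE) and conformal field theory (CFT) describe the
same critical planar models, and martingales are the most direct link between
them. Bauer and Bernard \cite{BB1} found a Virasoro action on the polynomial local
martingales of chordal SLE. Kyt\"ol\"a \cite{K1} extended it to variants with
several curves and marked points, and raised the question of which modules arise.
He later found logarithmic modules among them \cite{K2}. In these works the
algebra acts at a boundary point, so only one copy of it is seen.

The fields at a bulk point are acted on by two copies, and their structure is much
less understood. The spectrum of the $O(n)$ loop model was predicted by
Di~Francesco, Saleur and Zuber in 1987 \cite{DSZ}, but a spectrum does not
determine the modules. For generic central charge these were proposed in 2020 by
Gorbenko and Zan \cite{GZ}, Nivesvivat and Ribault \cite{NR} and Grans-Samuelsson
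et al.\ \cite{GLHJS}. Infinitely many of them should have Jordan blocks of size
two, each with a definite coupling constant. For percolation, Gainutdinov, Read,
Saleur and Vasseur \cite{GRSV} predicted Jordan blocks of arbitrarily large size.
These predictions assume either the existence of degenerate fields with consistent
operator products, or the convergence of lattice algebras to the Virasoro algebra.

In this paper we prove both predictions for SLE martingales, starting from the
definition of the process alone. Theorem \ref{thm:generic} gives the complete
decomposition of the module of polynomial local martingales of $N$-radial SLE, for
all $N$ and all irrational $\kappa$. Every conjectured $N$-leg module occurs once,
with the conjectured coupling, and nothing else occurs. Theorem \ref{thm:rational}
shows that at every rational $\kappa$ the Jordan blocks become unbounded, already
for one curve, when winding phases are allowed. For percolation it has a concrete
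consequence: an explicit bounded observable of radial SLE$_6$ has a term
$t^ke^{-3k^2t}$ in its expected value. We do not prove that any lattice transfer
matrix converges to these modules.

Several ingredients are borrowed. Our framework is the radial analogue of
\cite{K1}. Radial null field equations and their solutions are studied in
\cite{BB2,Ca,DC,HPW}; see \cite{CHW} and the references there for the
classification of solution spaces. Two commuting Virasoro actions on functions of
a loop, without marked points, appear in \cite{CP,GQW,BJ}. Building a logarithmic
field by differentiating null descendants in a parameter is an idea used in
\cite{NR,GLHJS}. The recursion in Lemma \ref{lem:poles} is the affine Toda
recursion of \cite{Br}. Reducing to codimension one in a two-parameter deformation
is modelled on the Soergel--Fiebig approach to category $\mathcal O$ \cite{Fi}.

Section \ref{sec:sle} defines the processes, and Section \ref{sec:prologue}
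describes the predicted modules. Section \ref{sec:rep} constructs the
representation, with the computations left to the appendix. Sections
\ref{sec:generic} and \ref{sec:rational} treat irrational and rational $\kappa$.

\section{Radial SLEs with several curves}\label{sec:sle}

\subsection{Definition}

Fix $\kappa>0$ and $N\ge1$, and put
\begin{gather*}
r=\frac N2,\qquad \tau=\frac4\kappa,\qquad h=\frac{6-\kappa}{2\kappa},\qquad
c=(3\kappa-8)h=13-6\tau-\frac6\tau,\\
\Delta_{m,s}=\frac{(m\tau-s)^2-(\tau-1)^2}{4\tau}.
\end{gather*}
The curves grow in the unit disc towards the origin. Their tips are uniformized to
the points $x_I=e^{i\theta_I}$, where $\theta$ lies in
$\Theta=\{\theta_1<\dots<\theta_N<\theta_1+2\pi\}\subset\R^N$. As in \cite{K1}, we
leave the growth speeds free. Let $A^1,\dots,A^N$ be continuous martingales with
vanishing cross variations. Up to the first collision, $N$-radial SLE is defined
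by $g_0(z)=z$ and
\begin{align*}
\ud g_t(z)&=\sum_I V_{\theta_I}(g_t(z))\,\ud\langle A^I\rangle,\qquad
V_\vartheta(w)=w\,\frac{e^{i\vartheta}+w}{e^{i\vartheta}-w},\\
\ud\theta_I&=\sqrt\kappa\,\ud A^I+\sum_{J\ne I}\cot\frac{\theta_I-\theta_J}2\,
\big(\ud\langle A^I\rangle+\ud\langle A^J\rangle\big).
\end{align*}
For $N=1$ this is ordinary radial SLE, and for $N=2$ it is two-sided radial SLE.

\subsection{Functions of SLE data}

Let $B$ be the group of formal power series
\[
g(z)=\rho\,(z+b_1z^2+b_2z^3+\cdots),\qquad\rho>0,\quad b_k\in\C .
\]
Its Lie algebra is $\mathfrak b=\R z+z^2\C[[z]]$. Let $\sF$ be the span of the
functions
\begin{equation}\label{eq:F}
F(\theta)\,\rho^\lambda(\log\rho)^j\,Q(b,\bar b)
\end{equation}
on $\Theta\times B$, with $F$ smooth, $\lambda\in\C$, $j\in\N=\{0,1,\dots\}$ and
$Q$ a polynomial. For $v\in\mathfrak b$ write
$\delta_v\varphi(g)=\frac{\ud}{\ud\varepsilon}\big|_0\,\varphi(g+\varepsilon\,v\circ g)$.
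By It\^o's formula the drift of $\varphi\in\sF$ is
$\sum_I\sG_I\varphi\,\ud\langle A^I\rangle$, where
\[
\sG_I=\frac\kappa2\partial_I^2+\sum_{J\ne I}\cot\frac{\theta_I-\theta_J}2\,
(\partial_I-\partial_J)+\delta_{V_{\theta_I}},\qquad\partial_I=\partial_{\theta_I}.
\]
We call $\varphi$ a \emph{local martingale} if $\sG_I\varphi=0$ for all $I$.

Put $\ell=\theta_1+\dots+\theta_N$. Let $\sS$ be the algebra generated by
$e^{\pm i\ell/N}$ and the symmetric Laurent polynomials in $x_1,\dots,x_N$. We call
$\varphi$ \emph{polynomial} if it is a sum of terms \eqref{eq:F} with $F\in\sS$.
It is convenient to multiply by the partition function
\[
Z=\rho^{2\Delta_{r,0}}\prod_{I<J}\Big(\sin\frac{\theta_J-\theta_I}2\Big)^{2/\kappa}.
\]
The spaces to be studied are
\[
\sK=\{Z\varphi:\varphi\text{ a local martingale}\},\qquad
\sP_N=\{Z\varphi\in\sK:\varphi\text{ polynomial}\}.
\]
For $N=1$ and $\alpha\in\R$ we also define $\sP_1^\alpha\subset\sK$ by taking
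$F=e^{ia\theta}$ with $a\in\alpha+\Z$. Its elements carry a phase that records the
winding of the curve, and $\sP_1^0=\sP_1$.

\section{Prologue: the modules predicted by CFT}\label{sec:prologue}

Let $\sV_{m,s}$ be the Verma module of central charge $c$ and highest weight
$\Delta_{m,s}$, and suppose that $\tau$ is irrational. We use the following facts
\cite{FF,IK}. For rational $m>0$ and rational $s$, the module $\sV_{m,s}$ is
irreducible unless $m$ and $s$ are positive integers. In that case it has exactly
one nonzero proper submodule, which is isomorphic to $\sV_{m,-s}$. It is generated
by a singular vector at level $ms$, obtained by applying an element
$\chi_{m,s}=L_{-1}^{ms}+\cdots$ of $U(\vir_-)$ with real coefficients.

According to \cite{DSZ}, the $N$-leg primary fields have weights
$(\Delta_{r,s},\Delta_{r,-s})$ with $s\in\frac1r\Z$. Denote the corresponding Verma
module of $\vir\oplus\overline{\vir}$ by
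\[
\sM_s=\sV_{r,s}\otimes\bar\sV_{r,-s}.
\]
When $r$ and $s$ are positive integers, $\sM_s$ and $\sM_{-s}$ are expected to
merge into one logarithmic module, which we now describe following \cite{NR}.

Write $\chi=\chi_{r,s}$, $\Delta=\Delta_{r,s}$ and
$\Delta'=\Delta_{r,-s}=\Delta+rs$. If $v_x$ is a highest weight vector of arbitrary
weight $x$ and $n>0$, then $L_n\chi v_x=Q_n(x)v_x$. Here $Q_n(x)\in U(\vir_-)$ is
polynomial in $x$ and $Q_n(\Delta)=0$. Put $Q_n'=Q_n'(\Delta)$. Let $v$ be the
highest weight vector of $\sV_{r,s}\otimes\bar\sV_{r,s}$, and let $\sU$ be the
submodule generated by $\bar\chi v$ and $\chi v$. It is the sum of copies of
$\sM_s$ and $\sM_{-s}$, which intersect in the irreducible module
$\mathcal I=\sV_{r,-s}\otimes\bar\sV_{r,-s}$. The module $\sW_{r,s}(\gamma)$ is the
extension
\[
0\to\sU\to\sW_{r,s}(\gamma)\to\mathcal I\to0
\]
in which a lift $w$ of the highest weight vector of $\mathcal I$ satisfies
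\begin{equation}\label{eq:W}
\begin{gathered}
(L_0-\Delta')w=(\bar L_0-\Delta')w=\chi\bar\chi v,\\
L_nw=\gamma\,Q_n'\bar\chi v,\qquad \bar L_nw=\gamma\,\bar Q_n'\chi v\qquad(n>0).
\end{gathered}
\end{equation}
These relations determine the module, since $\mathcal I$ is free over the negative
modes. Representation theory allows any value of the coupling $\gamma$. The value
that \cite{NR} derives from the assumed existence of degenerate fields, and
conjectures for the loop model, is
\begin{equation}\label{eq:gamma}
\gamma_{r,s}=\frac{s-r\tau}{2s}.
\end{equation}
In the notation of that paper $\tau=\beta^2$ and $\gamma_{r,s}=\kappa^-_{(r,s)}$.

\section{The module of local martingales}\label{sec:rep}

In this section $\kappa>0$ is arbitrary.

\subsection{The representation on $\sF$}

We regard $v\in\C((z))$ as a vector field, with $[v,w]=vw'-wv'$ and
$g_*v=(g'v)\circ g^{-1}$. A real trigonometric polynomial
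$f(\theta)=\sum_mf^{(m)}e^{im\theta}$ gives the vector field
$\hat f(z)=i\sum_mf^{(m)}z^{m+1}$, which equals $f\partial_\theta$ on the unit
circle. It acts on functions of $\theta$ by
\[
\pi(f)=\sum_I\pi_I(f),\qquad\pi_I(f)=f(\theta_I)\partial_I+hf'(\theta_I).
\]
For $v\in\C((z))$ and $g\in B$ there is a unique decomposition
\begin{equation}\label{eq:dec}
g_*v=v_++\hat f,\qquad v_+\in\mathfrak b .
\end{equation}
With $Sg$ the Schwarzian derivative, define an operator on $\sF$ by
\begin{equation}\label{eq:X}
X_v=\delta_{v_+}-\pi(f)+\frac c6\re\Res(v\,Sg).
\end{equation}
It is real linear in $v$, and its coefficients are polynomial in
$\rho^{\pm1},b,\bar b$.

\begin{proposition}\label{prop:vir}
We have $[X_v,X_w]=-X_{[v,w]}+\frac c6\re\Res(v'''w)$. Consequently
\[
\sL_n=\tfrac12\big(X_{z^{n+1}}-iX_{iz^{n+1}}\big),\qquad
\bL_n=\tfrac12\big(X_{z^{n+1}}+iX_{iz^{n+1}}\big)
\]
are two commuting representations of $\vir$ on $\sF$ with central charge $c$.
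\end{proposition}

Put $\deg=\sum_kkb_k\partial_{b_k}$. The definition gives directly
\begin{gather}
\sL_0+\bL_0=\rho\partial_\rho+\deg+\overline{\deg},\qquad
\sL_0-\bL_0=i\sum_I\partial_I+\deg-\overline{\deg},\notag\\
\sL_n=\partial_{b_n}+\sum_{k\ge1}(k+1)b_k\partial_{b_{n+k}}\qquad(n>0),\notag\\
(\sL_n-\bL_{-n})\eta=i\,\pi(e^{in\theta})\eta\qquad\text{at }g=\id .\label{eq:ward}
\end{gather}
We call the eigenvalues of $\sL_0+\bL_0$ and $\sL_0-\bL_0$ the \emph{dimension} and
the \emph{spin}. By a vector of given \emph{weights} we always mean a generalized
eigenvector of $(\sL_0,\bL_0)$. Such a vector is \emph{primary} if all positive
modes annihilate it, that is, if it does not depend on $b,\bar b$.

\subsection{Local martingales}

Conjugation by $Z$ gives (see Appendix \ref{app:A})
\begin{equation}\label{eq:A}
\sA_I:=Z\sG_IZ^{-1}=\frac\kappa2\partial_I^2
+\sum_{J\ne I}\pi_J\Big(\cot\frac{\cdot-\theta_I}2\Big)
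+\delta_{V_{\theta_I}}-\frac h6-\frac c{12}.
\end{equation}

\begin{proposition}\label{prop:A}
With $f$ as in \eqref{eq:dec}, we have $[X_v,\sA_I]=2f'(\theta_I)\sA_I$.
\end{proposition}

\begin{corollary}\label{cor:sub}
The spaces $\sK$, $\sP_N$ and $\sP_1^\alpha$ are submodules of $\sF$. The last two
are direct sums of their weight spaces, the spin is diagonalizable on them, and
each of their nonzero submodules contains a nonzero primary.
\end{corollary}

\begin{proof}
Proposition \ref{prop:A} shows that $\sK=\bigcap_I\ker\sA_I$ is a submodule. The
operator $Z^{-1}\pi(f)Z-\pi(f)$ is multiplication by
\begin{equation}\label{eq:gauge}
\frac1\kappa\sum_{I<J}\big(f(\theta_I)-f(\theta_J)\big)\cot\frac{\theta_I-\theta_J}2,
\end{equation}
which is a symmetric Laurent polynomial. So $X_v$ preserves polynomiality. The
remaining claims follow from the formulas for $\sL_0\pm\bL_0$ and the fact that
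positive modes lower the degree.
\end{proof}

\subsection{First examples}

For any $\sigma\in\C$ the function
\[
Z_\sigma=Z\,e^{i\sigma\ell/2}\rho^{\kappa\sigma^2/8}
\]
is a primary in $\sK$ of weights $(\Delta_{r,\sigma},\Delta_{r,-\sigma})$. It
belongs to $\sP_N$ exactly when $\sigma\in\frac1r\Z$.

The first logarithm appears for $N=2$. Since
$\delta_{V_{\theta_I}}b_1=2\rho/x_I$, one checks at once that
\[
\rho^{1+\kappa/8}\cos\frac{\theta_2-\theta_1}2\qquad\text{and}\qquad
\rho^{\kappa/8}\Big(2\rho\log\rho\,\cos\frac{\theta_2-\theta_1}2
-\re\big(e^{i\ell/2}b_1\big)\Big)
\]
are local martingales. They span a Jordan block of size two.

\section{The structure for irrational $\kappa$}\label{sec:generic}

\begin{theorem}\label{thm:generic}
Let $\kappa$ be irrational. If $N$ is odd, then
$\sP_N\cong\bigoplus_{s\in\frac1r\Z}\sM_s$. If $N$ is even, then
\[
\sP_N\;\cong\;\sM_0\;\oplus\bigoplus_{s\in\frac1r\Z\setminus\Z}\sM_s\;\oplus\;
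\bigoplus_{s=1}^\infty\sW_{r,s}\Big(\frac{s-r\tau}{2s}\Big).
\]
The summands $\sM_s$ in both formulas are irreducible.
\end{theorem}

We classify the primaries, construct the logarithmic modules, and then show that
nothing else is present. Throughout this section $\kappa$ is irrational.

\subsection{Primaries}

For the last step we need to allow polynomial dependence on $\ell$.

\begin{lemma}\label{lem:prim}
Let $Z\varphi\in\sK$ be a nonzero primary, where $\varphi$ is a sum of terms
\eqref{eq:F} with $F\in\sS[\ell]$. Then its weights are either
\begin{itemize}
\item[(a)] $(\Delta_{r,s},\Delta_{r,-s})$ with $s\in\frac1r\Z$, or
\item[(b)] $(\Delta_{r,-s},\Delta_{r,-s})$ with $r$ and $s$ positive integers.
\end{itemize}
In case (a), such a primary that lies in $\sP_N$ is a multiple of $Z_s$. In case
(b), all such primaries of given weights are proportional.
\end{lemma}

\begin{proof}
Put $D_I=x_I\partial_{x_I}=-i\partial_I$ and $T=\log\rho$. On primaries,
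\[
\sG_I=\partial_T-\frac\kappa2D_I^2-\sum_{J\ne I}\frac{x_I+x_J}{x_I-x_J}(D_I-D_J).
\]
Write $\varphi=\rho^\lambda\sum_\mu p_\mu(\ell,T)x^\mu$ with polynomials $p_\mu$.
Let $\mu$ be the lexicographically largest exponent with $p=p_\mu\ne0$. By symmetry
$\mu_1\ge\dots\ge\mu_N$. These numbers lie in $\frac1N\Z$ and differ by integers.
Expand the fractions in powers of $x_2/x_1,\dots,x_N/x_{N-1}$. The coefficient of
$x^\mu$ in $\sG_I\varphi=0$ reads
\[
\Big(\lambda-\epsilon_I+\partial_T+i\kappa\mu_I\partial_\ell
+\frac\kappa2\partial_\ell^2\Big)p=0,\qquad
\epsilon_I=\frac\kappa2\mu_I^2+\sum_J|\mu_I-\mu_J| .
\]
Derivatives act nilpotently on $p$, so $\epsilon_I=\lambda$ for all $I$. Now
\[
\epsilon_I-\epsilon_{I+1}
=\frac\kappa2(\mu_I-\mu_{I+1})\big(\mu_I+\mu_{I+1}-\tau(I-r)\big).
\]
As $\tau$ is irrational, $\mu_I>\mu_{I+1}$ forces $I=r$ and $\mu_r=-\mu_{r+1}$.

So there are two possibilities. Either all $\mu_I$ equal $s/2$ with
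$s\in\frac1r\Z$, and $\lambda=\kappa s^2/8$. Or the first $r$ of them equal $s/2$
and the others equal $-s/2$, with $s$ a positive integer, and
$\lambda=\kappa s^2/8+rs$. These give the weights (a) and (b). The listed weights
are all distinct, so they determine $\mu$.

In case (b), subtracting the equations for $I=1$ and $I=N$ gives
$\partial_\ell p=0$. In case (a) this holds by assumption if $Z\varphi\in\sP_N$.
Then $\partial_Tp=0$ as well, so $p$ is constant. A primary of these weights with
$p_\mu=0$ must vanish, which proves the last two claims.
\end{proof}

\subsection{The logarithmic modules}

Let $r,s$ be positive integers, and use the notation of Section
\ref{sec:prologue}. We need the projection formula of Feigin and Fuchs
\cite{FF,IK}. Write $h_j=\frac{c-1}{24}+P_j^2$ for $j=2,3$. Let $\vir_-$ act on a
space with basis $u_0,u_1,\dots$ by
\begin{equation}\label{eq:dens}
L_{-n}u_k=(\Delta+k-h_3+nh_2)\,u_{k+n}.
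\end{equation}
Then
\begin{equation}\label{eq:FF}
\chi u_0=\prod_{j,k}\Big(\big(P_2+j\sqrt\tau+k/\sqrt\tau\big)^2-P_3^2\Big)\;u_{rs},
\end{equation}
where $j=\frac{1-r}2,\dots,\frac{r-1}2$ and $k=\frac{1-s}2,\dots,\frac{s-1}2$ in
unit steps.

\begin{lemma}\label{lem:null}
We have $\chi Z_s=\bar\chi Z_{-s}\ne0$.
\end{lemma}

\begin{proof}
For $\eta\in\sP_N$, let $\ev\eta(\vartheta)$ be the value of $\eta/Z$ at $g=\id$
and $\theta_1=\dots=\theta_N=\vartheta$. By \eqref{eq:ward} and \eqref{eq:gauge},
\[
\ev(\sL_{-n}-\bL_n)\eta=ie^{-in\vartheta}(\partial_\vartheta-inh_2)\ev\eta,\qquad
h_2=Nh+\frac{N(N-1)}\kappa=\Delta_{N+1,1}.
\]
Suppose that $\eta$ is a descendant of $Z_s$ at level $k$ under the $\sL_{-m}$
alone. Then $\bL_n\eta=0$ for $n>0$, and $\ev\eta$ is a multiple of
$u_k=e^{-i(\Delta+k-\Delta')\vartheta}$. So $\ev$ intertwines the action on these
descendants with \eqref{eq:dens}, where $h_3=\Delta'$. We may take
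\[
2P_2=(2r+1)\sqrt\tau-1/\sqrt\tau,\qquad 2P_3=r\sqrt\tau+s/\sqrt\tau .
\]
In each linear factor $P_2\pm P_3+j\sqrt\tau+k/\sqrt\tau$ of \eqref{eq:FF}, the
coefficient of $\sqrt\tau$ is at least $1$. Since $\tau$ is irrational, no factor
vanishes. Hence $\ev\chi Z_s$ is a nonzero real constant.

The function $\bar\chi Z_{-s}$ is the complex conjugate of $\chi Z_s$, so it has
the same image under $\ev$. Both are primaries of weights $(\Delta',\Delta')$, and
Lemma \ref{lem:prim} shows that they are equal.
\end{proof}

Put $\Omega=\chi Z_s$. By the lemma, $Z_s$ and $Z_{-s}$ generate copies of $\sM_s$
and $\sM_{-s}$. These intersect exactly in the copy of $\mathcal I$ generated by
$\Omega$, because their irreducible quotients are different. We identify their sum
with $\sU$, so that $Z_s=\bar\chi v$ and $Z_{-s}=\chi v$.

Consider the following two elements of $\sK$, in which $\chi$ is held fixed:
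\[
U^+=\partial_\sigma\big|_{\sigma=s}\;\chi Z_\sigma,\qquad
U^-=\partial_\sigma\big|_{\sigma=-s}\;\bar\chi Z_\sigma .
\]
The ratios $\chi Z_\sigma/Z_\sigma$ and $\bar\chi Z_\sigma/Z_\sigma$ are polynomial
in $\sigma$, with coefficients in $\sS[\rho^{\pm1},b,\bar b]$. Therefore
\begin{equation}\label{eq:U}
U^\pm=\tfrac i2\,\ell\,\Omega+Z\times(\text{a polynomial function}).
\end{equation}
Neither lies in $\sP_N$, but the term with $\ell$ cancels in
\[
w=\frac\tau s\,(U^+-U^-)\in\sP_N .
\]
It is this cancellation that fixes the coupling. We have
$\partial_\sigma\Delta_{r,\sigma}=(\sigma-r\tau)/2\tau$. Differentiating the
eigenvalue equations and the identity
$\sL_n\chi Z_\sigma=Q_n(\Delta_{r,\sigma})Z_\sigma$ gives, for $n>0$,
\[
(\sL_0-\Delta')U^\pm=\frac{\pm s-r\tau}{2\tau}\,\Omega,\qquad
\sL_nU^+=\frac{s-r\tau}{2\tau}\,Q_n'Z_s,\qquad\sL_nU^-=0 .
\]
Complex conjugation sends $U^\pm$ to $-U^\mp$ and yields the corresponding formulas
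for $\bL_n$. So $w$ satisfies \eqref{eq:W} with $\gamma$ given by
\eqref{eq:gamma}. It is not in $\sU$, on which $\sL_0$ is diagonalizable. Modulo
$\sU$ it therefore generates the irreducible Verma module $\mathcal I$. We have
found a copy of $\sW_{r,s}(\gamma_{r,s})$ in $\sP_N$.

\subsection{Completeness}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
For $0\le s\in\frac1r\Z$, let $\sP^{[s]}$ be the part of $\sP_N$ whose dimensions
lie in $2\Delta_{r,0}+\kappa s^2/8+\Z$. These classes are distinct because $\kappa$
is irrational. By Lemma \ref{lem:prim} no other class contains a primary, so
$\sP_N=\bigoplus_s\sP^{[s]}$ by Corollary \ref{cor:sub}. Up to scalars, the
primaries of $\sP^{[s]}$ are $Z_{\pm s}$, together with $\Omega$ when $r$ and $s$
are positive integers.

The lowest dimension in $\sP^{[s]}$ is that of $Z_{\pm s}$, and these vectors span
its eigenspace. So the functional ``coefficient of $Z_{\pm s}$'' is a highest
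weight vector of the contragredient module. It defines a homomorphism
$\Phi_\pm:\sP^{[s]}\to\sM_{\pm s}^*$ to the contragredient Verma module, with
$\Phi_\pm Z_{\pm s}\ne0$. Put $\Phi=\Phi_+\oplus\Phi_-$, keeping only one of the
two maps if $s=0$.

Suppose first that $r$ and $s$ are not both positive integers. Then $\ker\Phi$
contains no primary and is zero. The modules $\sM_{\pm s}^*\cong\sM_{\pm s}$ are
irreducible, so $\Phi$ is an isomorphism.

Now let $r$ and $s$ be positive integers. The module $\sM_{\pm s}^*$ has an
irreducible submodule generated by $\Phi Z_{\pm s}$, and the quotient is
$\mathcal I$. In particular $\Phi\Omega=0$. The only primary in $\ker\Phi$ is
$\Omega$, so the argument just given, applied to $\ker\Phi$, shows that $\ker\Phi$
is the copy of $\mathcal I$ generated by $\Omega$. It follows that $\sP^{[s]}/\sU$
embeds in $\mathcal I\oplus\mathcal I$. Hence either
$\sP^{[s]}=\sW_{r,s}(\gamma_{r,s})$, or $\Phi$ is surjective.

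Assume the latter. Choose $\eta\in\sP^{[s]}$ of weights $(\Delta',\Delta')$ with
$\Phi_+\eta=\frac s\tau\Phi_+w$ and $\Phi_-\eta=0$, and let $n>0$. The weights
$(\Delta'-n,\Delta')$ occur neither in $\ker\Phi$ nor in $\sM_{-s}^*$. Hence
\[
\sL_n\eta=\tfrac s\tau\sL_nw=\sL_nU^+ .
\]
The weights $(\Delta',\Delta'-n)$ occur neither in $\ker\Phi$ nor in $\sM_s^*$.
Hence $\bL_n\eta=0=\bL_nU^+$. So $U^+-\eta$ is a primary of type (b) in Lemma
\ref{lem:prim}, and must be a multiple of $\Omega$. But by \eqref{eq:U} it contains
the term $\frac i2\ell\,\Omega$. This contradiction completes the proof.
\end{proof}

\section{Jordan blocks of every size for rational $\kappa$}\label{sec:rational}

By Theorem \ref{thm:generic}, Jordan blocks in $\sP_N$ have size at most two when
$\kappa$ is irrational. We now take $N=1$ and $\kappa$ rational.

\begin{theorem}\label{thm:rational}
Let $\tau=p/q$ in lowest terms, and let $\alpha\in\R$ satisfy
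\begin{equation}\label{eq:alpha}
2\alpha\in\tau\big(\Z+\tfrac12\big)+\Z .
\end{equation}
Then $\sL_0$ has Jordan blocks of arbitrarily large size on $\sP_1^\alpha$. For
$\kappa=6$ and every $k\ge1$, the largest Jordan block of $\sL_0$ in the subspace
of $\sP_1$ of weights $\big(\frac{k(3k-1)}2,\frac{k(3k+1)}2\big)$ has size exactly
$k+1$.
\end{theorem}

Condition \eqref{eq:alpha} always holds for $\alpha=1/\kappa$. It holds for
$\alpha=0$ when $p$ is even, as for $\kappa=2,3,6$. For $\kappa=8/3$ it holds with
$\alpha=5/8$, the spin of the self-avoiding walk parafermion.

\subsection{Reduction to a matrix}

Write $\sG=\sG_1$. Let $\mathcal R$ be the span of the products of $e^{ia\theta}$,
$a\in\alpha+\Z$, with polynomials in the $b_k/\rho^k$ and their conjugates. The
operator $\sG$ preserves $\mathcal R$. An element of $\sP_1^\alpha$ of dimension
$2\Delta_{1/2,0}+E$ is a finite sum
\[
Z\rho^E\sum_j(\log\rho)^j\psi_j,\qquad \psi_j\in\mathcal R,\qquad
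(j+1)\psi_{j+1}=-(\sG+E)\psi_j .
\]
So the Jordan blocks of $\sL_0$ are those of $\sG$ on $\mathcal R$.

For the lower bound it suffices to use the first coefficient. Put
$Y=e^{i\theta}b_1/2\rho$. For $y=(n,\bar n)\in\N^2$ let $|y|=n+\bar n$ and
\[
e_y=e^{ia\theta}\,\frac{Y^n\bar Y^{\bar n}}{n!\,\bar n!},\qquad
a_y=a+n-\bar n,\qquad E_y=\frac\kappa2a_y^2+|y| .
\]
With the convention that $e_y=0$ for $y\notin\N^2$, we have
\begin{equation}\label{eq:matrix}
\sG e_y=-E_ye_y+e_{y-(1,0)}+e_{y-(0,1)} .
\end{equation}
We treat \eqref{eq:matrix} as a triangular matrix that depends on two complex
parameters $a$ and $\tau\ne0$. For generic values it has the eigenvectors
$v_y=\sum_{\beta\le y}C_\beta e_{y-\beta}$, where $C_0=1$ and
\begin{equation}\label{eq:rec}
(E_{y-\beta}-E_y)\,C_\beta=C_{\beta-(1,0)}+C_{\beta-(0,1)} .
\end{equation}

\subsection{Poles of the eigenvectors}

Call the vectors $(j+1,j)$ and $(j,j+1)$, $j\in\N$, \emph{real roots}. Suppose that
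$y'=y-m\nu$ with $\nu$ a real root and $m\ge1$. Then $\{E_y=E_{y'}\}$ is the line
$a_y+a_{y'}=\mp\tau(j+\frac12)$, with the upper sign for $\nu=(j+1,j)$.

\begin{lemma}\label{lem:poles}
The vector $v_y$ has poles only on these lines, with $y'\in\N^2$. On such a line,
the restriction of $(E_{y'}-E_y)C_{y-y'}$ is a power of $\tau$ divided by a
polynomial in $\tau$.
\end{lemma}

\begin{proof}
Consider $\widehat{\mathfrak{sl}}_2$ with Chevalley generators
$\mathsf e_i,\mathsf f_i$, simple roots $\alpha_0=(1,0)$ and $\alpha_1=(0,1)$, and
$(\alpha_i,\alpha_i)=2$. Take the Verma module whose highest weight plus the Weyl
vector is $\Lambda$, where
\[
(\Lambda,\alpha_0)=\tfrac\tau2+2a_y,\qquad(\Lambda,\alpha_1)=\tfrac\tau2-2a_y .
\]
Identify the module with $U(\mathfrak n_-)$, and let $\xi$ be the character of this
algebra with $\xi(\mathsf f_0)=\xi(\mathsf f_1)=1$. We use two known facts.

First, by \cite{KK}, the determinant of the Shapovalov form at depth $\beta$ is a
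product of powers of $\tau$ and of the functions $(\Lambda,\nu)-m$, where $\nu$ is
a real root, $m\ge1$ and $m\nu\le\beta$. For $\beta=m\nu$ this factor is simple.
Second, by \cite{MFF}, on the line $(\Lambda,\nu)=m$ there is a singular vector
$\zeta$ at depth $m\nu$ whose Poincar\'e--Birkhoff--Witt coefficients are
polynomial in $\tau$. The monomial in $\mathsf f_0,\mathsf f_1$ alone has
coefficient $1$, so $\xi(\zeta)=1$.

For generic $\Lambda$, let $w_\beta$ be the vector at depth $\beta$ with
$\langle w_\beta,\cdot\rangle=\xi$ on that weight space. Then
$\mathsf e_iw_\beta=w_{\beta-\alpha_i}$. Apply the Casimir operator to $w_\beta$
and then apply $\xi$, which kills the non-simple root vectors. This gives
\[
\big((\Lambda,\beta)-\tfrac12(\beta,\beta)\big)\,\xi(w_\beta)
=\xi(w_{\beta-\alpha_0})+\xi(w_{\beta-\alpha_1}).
\]
The factor on the left equals $-\frac\tau2(E_{y-\beta}-E_y)$. Comparison with
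\eqref{eq:rec} shows that $C_\beta=(-\tau/2)^{|\beta|}\xi(w_\beta)$. The
determinant formula now gives the first claim.

Let $\beta=m\nu$ and $\epsilon=(\Lambda,\nu)-m$, so that
$E_{y'}-E_y=-2m\epsilon/\tau$. Extend $\zeta$ off the line as a function of $\tau$
alone. Then $\langle\zeta,\cdot\rangle=\epsilon\,\omega$, where the functional
$\omega$ is polynomial in the parameters. At a generic point of the line the
determinant has a simple zero and the kernel of the form is $\C\zeta$. So
$\epsilon w_\beta$ restricts on the line to a multiple $\mu\zeta$, and
$\mu$ is the restriction of $\epsilon\,\xi(w_\beta)$. Finally
\[
1=\langle\zeta,w_\beta\rangle=\omega(\epsilon w_\beta)=\mu\,\omega(\zeta)
\]
on the line, and $\omega(\zeta)$ is a polynomial.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rational}}

\paragraph{Step I: the resonant points.}
Call $\mathsf m\in\frac\tau2(\Z+\frac12)$ a \emph{mirror} if reflection in
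$\mathsf m$ preserves $\alpha+\Z$. By \eqref{eq:alpha} the mirrors form an
arithmetic progression of step $p/2$, and $0$ is not one of them. Two points form a
\emph{mirror pair} if their midpoint is a mirror.

Fix an orbit $O\subset\alpha+\Z$ of the group generated by these reflections, and
divide it into levels $O_0,O_1,\dots$ as follows.
\begin{itemize}
\item If $O$ contains no mirror, let $O_j$ consist of the points separated from $0$
by exactly $j$ mirrors. Then $O_0$ has one point and every other level has two.
Two points form a mirror pair exactly when their levels have opposite parity.
\item Otherwise $O$ is a coset of $p\Z$ and any two of its points form a mirror
pair. Their absolute values are distinct, since $0$ is not a mirror. Let
$O_0,O_1,\dots$ be the single points in order of increasing absolute value.
\end{itemize}
In both cases points on consecutive levels form mirror pairs, and the absolute
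value increases strictly with the level.

Fix $k\ge1$, take $a\in O_k$, and put $E=\kappa a^2/2$. We call this value of
$(a,\tau)$ the base point. A \emph{node} is a point $y\in\N^2$ with $E_y=E$ at the
base point. It is determined by its \emph{label} $l_y$, the value of $a_y$ at the
base point, since $|y|=E-\kappa l_y^2/2$.

Suppose that $y'$ is a node, and that $l$ and $l_{y'}$ form a mirror pair with
$|l|<|l_{y'}|$. Solving for $(n,\bar n)$ shows that $l$ is the label of a node
$y=y'+m\nu$, with $m=|l-l_{y'}|$ and $\nu$ a real root. Starting from $y'=0$, we
see that every point of $O_0\cup\dots\cup O_{k-1}$ labels a node. No point of level
greater than $k$ does.

\paragraph{Step II: a holomorphic frame.}
Restrict \eqref{eq:matrix} to the finite-dimensional span of the $e_y$ with
$|y|\le E$, and let the parameters vary near the base point. There
\begin{equation}\label{eq:dE}
\ud E_y=\kappa\,l_y\,\ud a+\tfrac12\,l_y^2\,\ud\kappa .
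\end{equation}
So for two nodes $\{E_y=E_{y'}\}$ is a smooth curve, and no third eigenvalue agrees
with these two along it.

Let $\Pi_y$ be the spectral projection onto $v_y$, which is meromorphic. At a
generic point of the curve, $\Pi_y+\Pi_{y'}$ is holomorphic. If the labels are not
a mirror pair, then $v_y$ and $v_{y'}$ are holomorphic there by Lemma
\ref{lem:poles}. They are linearly independent, so $\Pi_y$ and $\Pi_{y'}$ are
holomorphic there as well. Hence the sum $\Pi$ of the $\Pi_y$ over the nodes with
labels in $O$ has no polar curve, and is holomorphic at the base point. From now on
we consider only these nodes, and assign to each the level of its label.

By triangularity, the vectors $\Pi e_y$ of level at least $j$ form a frame of a
$\sG$-invariant holomorphic subbundle $F_j$. The coefficient of $e_y$ vanishes on
$F_{j+1}$ if $y$ has level $j$, because $|y|$ decreases with the level. Modulo
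$F_{j+1}$, the vector $v_y$ could have a pole only on $\{E_y=E_{y'}\}$, where $y'$
is another node of level $j$. Such nodes are not a mirror pair, so there is no
pole. We can therefore choose a holomorphic frame $(f_y)$ of $F_0$ with
$f_y\equiv v_y$ modulo $F_{j+1}$. In this frame
\[
\sG f_y=-E_yf_y+\sum_zG_{zy}f_z,\qquad v_y=f_y+\sum_zR_{zy}f_z ,
\]
where $z$ runs over the nodes of higher level than $y$. The $G_{zy}$ are
holomorphic and the $R_{zy}$ are meromorphic. The eigenvector equation reads
\begin{equation}\label{eq:R}
(E_z-E_y)R_{zy}=G_{zy}+\sum_xG_{zx}R_{xy},
\end{equation}
with $x$ running over the levels strictly between those of $y$ and $z$.

\paragraph{Step III: consecutive levels are coupled.}
Let $y$ and $z$ have levels $j$ and $j+1$. Then $G_{zy}=(E_z-E_y)R_{zy}$. The
coefficient of $e_z$ in $v_y$ is $C_{y-z}$. It differs from $R_{zy}$ by a
holomorphic function and, if there is a second node $z'$ of level $j+1$, by a
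holomorphic multiple of $R_{z'y}$. Neither has a pole along $\{E_z=E_y\}$. So on
this line $G_{zy}$ is the restriction of $(E_z-E_y)C_{y-z}$. By Lemma
\ref{lem:poles}, $G_{zy}\ne0$ at the base point.

\paragraph{Step IV: no cancellation.}
Let $y_0$ be the node of level $0$. At the base point, the coefficient of $f_0$ in
$(\sG+E)^kf_{y_0}$ is
\begin{equation}\label{eq:chains}
\sum G_{y_ky_{k-1}}\cdots G_{y_2y_1}G_{y_1y_0},
\end{equation}
summed over the chains in which $y_j$ has level $j$ and $y_k=0$. Every term is
nonzero by Step III. If $O$ contains a mirror, there is only one term.

Suppose that $O$ contains no mirror. Let $y$ and $z$ have levels $j$ and $j+2$, and
let $x,x'$ be the two nodes of level $j+1$. Since $l_y$ and $l_z$ are not a mirror
pair, $R_{zy}$ has no pole along $\{E_z=E_y\}$. On this curve \eqref{eq:R} becomes
\[
G_{zy}+\frac{G_{zx}G_{xy}}{E_x-E_y}+\frac{G_{zx'}G_{x'y}}{E_{x'}-E_y}=0 .
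\]
By \eqref{eq:dE} the curve is parametrized by $\kappa$, and along it
$\ud(E_x-E_y)=\frac12(l_x-l_y)(l_x-l_z)\,\ud\kappa$ at the base point. Taking the
residue there gives
\[
\frac{G_{zx}G_{xy}}{(l_x-l_y)(l_x-l_z)}
+\frac{G_{zx'}G_{x'y}}{(l_{x'}-l_y)(l_{x'}-l_z)}=0 .
\]
Exactly one of $l_x,l_{x'}$ lies between $l_y$ and $l_z$. So the denominators have
opposite signs, and $G_{zx}G_{xy}$ is a positive multiple of $G_{zx'}G_{x'y}$. Any
two chains are related by changing one node at a time. Hence all terms of
\eqref{eq:chains} are positive multiples of one another.

In both cases \eqref{eq:chains} is nonzero, so $\sG$ has a Jordan block of size at
least $k+1$ at the eigenvalue $-E$. Since $k$ was arbitrary, this proves the first
claim.

\paragraph{Step V: percolation.}
For $\kappa=6$ and $\alpha=0$ the mirrors are the half-integers, $O=\Z$ and
$O_j=\{\pm j\}$. Take $a=k$. Since $\Delta_{1/2,0}=0$, the block just found has
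dimension $3k^2$ and spin $-k$, which are the stated weights.

For the upper bound, filter $\mathcal R$ by $\deg+\overline{\deg}$. On the graded
piece of degree $d$, the operator $\sG$ is diagonal with eigenvalues $-(3m^2+d)$,
$m\in\Z$. The eigenvalue $-3k^2$ occurs for only $k+1$ values of $d$, so no block
is larger than $k+1$. \qed

\begin{corollary}
For radial SLE$_6$ with $\theta_t=\sqrt6\,B_t$, $\rho=e^t$ and any $k\ge1$, the
function
\[
t\mapsto\mathsf E\Big[e^{ik\theta_t}\,Y_t^{\,k(3k-1)/2}\,\bar Y_t^{\,k(3k+1)/2}\Big]
\]
is a finite linear combination of terms $t^je^{-\lambda t}$, in which
$t^ke^{-3k^2t}$ has a nonzero coefficient.
\end{corollary}

\begin{proof}
Bieberbach's inequality for $g_t^{-1}$ gives $|Y_t|\le1$, and $Y_0=0$. So the
expected value of $e_{y_0}$ at time $t$ is the coefficient of $e_0$ in
$e^{t\sG}e_{y_0}$. Here $y_0=\big(\frac{k(3k-1)}2,\frac{k(3k+1)}2\big)$. All nodes
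have labels in $O$, and $0$ is the only node of level $k$. The coefficient of
$t^ke^{-3k^2t}$ is therefore \eqref{eq:chains} divided by $k!$.
\end{proof}

\section{Conclusions}

For irrational $\kappa$, the local martingales of $N$-radial SLE reproduce the
conjectured $N$-leg bulk modules of the loop model exactly. The logarithmic
couplings, which CFT obtains from degenerate fields, follow here from the
requirement that a martingale contain no term linear in the winding of the curves.
For rational $\kappa$ infinitely many primaries resonate, and the resulting Jordan
blocks have unbounded size.

Two questions are left open. For rational $\kappa$ we have treated only $N=1$, and
there we have determined Jordan blocks rather than the whole submodule structure.
Also, identifying $\sP_N$ with the scaling limit of a lattice state space would
require a convergence theorem that is not proved here.

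\appendix
\section{Proof of Propositions \ref{prop:vir} and \ref{prop:A}}

For $\phi\in B$ put $(R_\phi\eta)(g)=\eta(g\circ\phi)$. The chain rule for the
Schwarzian derivative and a change of variables in the residue give
\begin{equation}\label{eq:equi}
R_\phi X_v=\Big(X_{\phi_*v}+\frac c6\re\Res(v\,S\phi)\Big)R_\phi .
\end{equation}
For $v\in\mathfrak b$ we have
$X_v=\frac{\ud}{\ud\varepsilon}\big|_0R_{\id+\varepsilon v}$. These two facts
reduce both propositions to computations at $g=\id$, where $X_{\hat f}=-\pi(f)$.

\subsection{Proof of Proposition \ref{prop:vir}}

Put $\Gamma(v,w)=[X_v,X_w]+X_{[v,w]}-\frac c6\re\Res(v'''w)$. It is antisymmetric
and real bilinear. The identity
\[
\big((\phi_*v)'''\circ\phi\big)\,\phi'^2=v'''+2v'S\phi+v(S\phi)'
\]
implies $\Res\big((\phi_*v)'''\phi_*w\big)=\Res(v'''w)-\Res([v,w]S\phi)$. Together
with \eqref{eq:equi} this gives
$R_\phi\Gamma(v,w)=\Gamma(\phi_*v,\phi_*w)R_\phi$. So it suffices to show that
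$\Gamma(v,w)\eta$ vanishes at $g=\id$, for all $v,w,\eta$.

For $v\in\mathfrak b$, differentiate \eqref{eq:equi} for $X_w$ along
$\phi=\id+\varepsilon v$. The result is $\Gamma(v,w)=0$. For $v=\hat f_1$ and
$w=\hat f_2$, the commutator at $g=\id$ is $[\pi(f_1),\pi(f_2)]=-X_{[v,w]}$, and
\[
\Res(v'''w)=-\sum_m(m^3-m)f_1^{(m)}f_2^{(-m)}
\]
is purely imaginary. This covers all cases. Separating the complex linear and
antilinear parts in $v$ and in $w$ gives the Virasoro relations. \qed

\subsection{Proof of \eqref{eq:A} and Proposition \ref{prop:A}}\label{app:A}

Fix $I$ and write $\vartheta=\theta_I$, $V=V_\vartheta$ and
$K(\theta)=\cot\frac{\theta-\vartheta}2$. In the coordinate $z=e^{i\theta}$ the
vector field $V$ is $K\partial_\theta$. Put
\[
\sD=\frac\kappa2\partial_I^2+\sum_{J\ne I}\pi_J(K).
\]
In $\sD Z/Z$, the terms involving a single index $J\ne I$ add up to $-3/2\kappa$.
By the addition formula for the cotangent, those involving a given pair of such
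indices add up to $-1/\kappa$. Thus $\sD Z=-\frac{N^2-1}{2\kappa}Z$. Also
\[
\frac{\delta_VZ}Z=2\Delta_{r,0}=\frac{N^2-1}{2\kappa}+\frac h6+\frac c{12}.
\]
So the right side of \eqref{eq:A} annihilates $Z$. Since
$\kappa\,\partial_I\log Z=\sum_{J\ne I}\cot\frac{\theta_I-\theta_J}2$, formula
\eqref{eq:A} follows.

The operator $\sA_I$ commutes with all $R_\phi$, and hence with $X_v$ for
$v\in\mathfrak b$. By \eqref{eq:equi} it remains to compute $[X_{\hat f},\sA_I]$ at
$g=\id$. Write $f_0,f_1,f_2,f_3$ for the values of $f,f',f'',f'''$ at $\vartheta$.
At $g=\id$ we have $\delta_V=X_V$. Taking the dependence of $V$ on $\vartheta$ into
account,
\[
[X_{\hat f},\sA_I]=[\sD,\pi(f)]-f_0X_{\partial_\vartheta V}-[X_V,X_{\hat f}],
\]
where $\vartheta$ is held fixed in the last commutator. From
$V=z+2\sum_{n\ge1}e^{-in\vartheta}z^{n+1}$ we get
$\re\Res(V'''\hat f)=f_3+f_1$. In the angular coordinate, the vector field
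$[V,\hat f]-f_0\partial_\vartheta V$ is
\[
Kf'-(f-f_0)K'=2f_1K+e ,
\]
which defines $e$. The expansion
$K=\frac2{\theta-\vartheta}-\frac{\theta-\vartheta}6+\cdots$ shows that $e$ has no
pole, so it is a real trigonometric polynomial. It also shows that
\[
e(\vartheta)=3f_2,\qquad e'(\vartheta)=\tfrac43f_3+\tfrac13f_1 .
\]
Proposition \ref{prop:vir} now gives
\[
[X_{\hat f},\sA_I]=[\sD,\pi(f)]+2f_1\delta_V-\pi(e)-\tfrac c6(f_3+f_1).
\]
A direct calculation gives
\[
[\sD,\pi(f)]=\kappa f_1\partial_I^2+\tfrac\kappa2(1+2h)f_2\partial_I
+\tfrac\kappa2hf_3+\sum_{J\ne I}\pi_J(2f_1K+e).
\]
Combining the two formulas, we obtain
\[
[X_{\hat f},\sA_I]=2f_1\sA_I+\Big(\frac\kappa2(1+2h)-3\Big)f_2\,\partial_I
+\frac{(3\kappa-8)h-c}6\,f_3 .
\]
The last two terms vanish for our values of $h$ and $c$. \qed

\end{document}
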